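\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\RV}{RV}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Fa}{\fa_\bullet}
\newcommand{\Fb}{\fb_\bullet}
\newcommand{\Fc}{\fc_\bullet}
\newcommand{\Fbbar}{\overline{\fb_\bullet}}
\newcommand{\rhat}{\widehat{\rho}}
\newcommand{\vhat}{\widehat{v}}
\newcommand{\what}{\widehat{w}}

\begin{document}

\title{Short proofs for the asymptotic resurgence of graded families of ideals}
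\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of H\`a, Kumar, Nguyen and Nguyen that compute the asymptotic resurgence of a pair of graded families of ideals from Rees valuations and compare it with the resurgence numbers taken relative to integral closures. The comparison theorems follow from two elementary operations on a non-containment: raising it to a power, and slightly changing the ratio of its indices. Their proofs use no valuations and do not require the first family to be a filtration. The limit formulas and rationality criteria of the same authors are obtained as consequences.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec.intro}

The theorems of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HH} led to the problem of deciding which symbolic powers of an ideal lie in which of its ordinary powers. Bocci and Harbourne \cite{BH} measured the failures of containment by the resurgence, and Guardo, Harbourne and Van Tuyl \cite{GHV} by its asymptotic variant. H\`a, Kumar, Nguyen and Nguyen \cite{HKNN} carried both invariants over to any two graded families $\Fa$ and $\Fb$ of ideals in a Noetherian ring $S$:
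\begin{align*}
\rho(\Fa,\Fb) &= \sup\left\{ \frac sr ~\Big|~ s,r\in\NN,\ \fa_s\not\subseteq \fb_r\right\},\\
\rhat(\Fa,\Fb) &= \sup\left\{ \frac sr ~\Big|~ s,r\in\NN,\ \fa_{st}\not\subseteq \fb_{rt} \text{ for all } t\gg 1\right\}.
\end{align*}

For the symbolic and ordinary powers of an ideal in a polynomial ring, DiPasquale, Francisco, Mermin and Schweig \cite{DFMS} had expressed $\rhat$ through Rees valuations, and had shown that it agrees with both resurgence numbers taken relative to the integral closures of the powers. The central achievement of \cite{HKNN} is the extension of these facts to graded families. It comes in three parts, namely Theorem 2.12, Corollary 3.9 and Theorem 4.8 of that paper. Convex-geometric formulas building on this work are given in \cite{HJKN}, and the valuative formula for radical ideals in regular domains is treated in \cite{BHM}.

The purpose of this paper is to prove all three parts more simply. No result of the papers just cited is used in the proofs. From the literature we need only Fekete's lemma and standard facts on integral closure from \cite{SH}, which are stated where they enter.

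We now state the three parts. When $S$ is a domain, a \emph{valuation} will mean a $\ZZ$-valued valuation of its quotient field that is nonnegative on $S$. Write $v(I)$ for the least value of $v$ on a nonzero ideal $I$. For a graded family of nonzero ideals, Fekete's lemma provides the \emph{skew Waldschmidt constant}
\begin{equation}\label{eq.fekete}
\vhat(\Fa)=\lim_{n\to\infty}\frac{v(\fa_n)}{n}=\inf_{n\in\NN}\frac{v(\fa_n)}{n}.
\end{equation}
Let $\RV(I)$ be the set of Rees valuations of $I$, let $\Fbbar=\{\overline{\fb_n}\}_{n\ge1}$ be the family of integral closures, and let $\R(\Fb)=\bigoplus_{n\ge0}\fb_nT^n\subseteq S[T]$ be the Rees algebra. Its Veronese subalgebra $\R^{[k]}(\Fb)$ is standard graded exactly when $\fb_{kn}=\fb_k^n$ for all $n$.

\medskip
\noindent\textbf{Theorem \ref{thm.val}.} Let $\Fa$ and $\Fb$ be graded families of nonzero ideals in a domain $S$, with $\R^{[k]}(\Fb)$ standard graded. Then
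$$\rhat(\Fa,\Fbbar)=\max_{v\in\RV(\fb_k)}\frac{\vhat(\Fb)}{\vhat(\Fa)}=\sup_{v(\fb_k)>0}\frac{\vhat(\Fb)}{\vhat(\Fa)}.$$

\medskip
\noindent\textbf{Theorem \ref{thm.closure}.} If $\Fb$ is a filtration and $\R(\Fbbar)$ is module-finite over $\R(\Fb)$, then every graded family $\Fa$ satisfies
$$\rhat(\Fa,\Fb)=\rhat(\Fa,\Fbbar).$$

\medskip
As in \cite{HKNN}, a graded family $\Fb$ is \emph{$\fb$-equivalent}, for an ideal $\fb$, if some $k\in\NN$ satisfies $\fb_{n+k}\subseteq\fb^n\subseteq\fb_n$ for all $n\ge1$. We write $\fb^\bullet$ for the filtration of powers of $\fb$.

\medskip
\noindent\textbf{Theorem \ref{thm.equiv}.} If $\Fb$ is $\fb$-equivalent and $\R(\overline{\fb^\bullet})$ is module-finite over $\R(\fb^\bullet)$, then every graded family $\Fa$ satisfies
$$\rhat(\Fa,\Fb)=\rhat(\Fa,\Fbbar)=\rho(\Fa,\Fbbar)=\rhat(\Fa,\fb^\bullet).$$

\medskip
The last two statements are somewhat stronger than those of \cite{HKNN}, where $\Fa$ is assumed to be a filtration. Moreover, \cite[Theorem 4.8]{HKNN} is stated for certain classes of domains, in which our finiteness hypothesis always holds; see Remark \ref{rmk.rings}.

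There are three simplifications. First, the proofs in \cite{DFMS,HKNN} that integral closure preserves $\rhat$ pass from non-containments to infinite sequences of containments. They return by a lemma that interpolates between the terms of such a sequence, using the monotonicity of both families. We stay with non-containments and replace the pair $(s,r)$ by $(ps,pr+1)$. This one substitution, Lemma \ref{lem.tilt}, removes the sequences, the interpolation lemma and the hypothesis on $\Fa$.

Second, the proof of \cite[Theorem 4.8]{HKNN} depends on the existence of Rees valuations and on eight earlier statements of that paper (2.6, 3.1, 3.2, 3.3, 3.9, 4.1, 4.6 and 4.7). Here it is a single cycle of inequalities, formed from Lemma \ref{lem.tilt} and the fact that $x^t\in I^t$ implies $x\in\overline I$. The use of this fact to study asymptotic resurgence is due to Grifo, Huneke and Mukundan \cite{GHM}.

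Third, for Theorem \ref{thm.val} we keep the two valuative estimates of \cite{DFMS,HKNN}, but apply them to one pair $(s,r)$ at a time. The gain here is one of economy: we need no argument by contradiction, no separate case for infinite values, and no comparison of the Rees valuations of different powers.

Sections \ref{sec.val}, \ref{sec.closure} and \ref{sec.equiv} prove the three theorems in turn, and the last two of these sections are independent of the first. Section \ref{sec.limits} deduces the limit and rationality theorems announced in the introduction of \cite{HKNN}.

All rings are commutative and Noetherian, and $\NN=\{1,2,\dots\}$. A \emph{graded family} satisfies $\fa_m\fa_n\subseteq\fa_{m+n}$, with $\fa_0=S$, and a \emph{filtration} is a descending graded family. We set $\sup\varnothing=\max\varnothing=-\infty$, $1/\infty=0$, and $c/0=\infty$ for $c>0$. Two immediate consequences of the definitions are used without comment: $\rhat\le\rho$, and enlarging the ideals of the second family cannot increase either number.

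\section{Non-containment via Rees valuations} \label{sec.val}

In this section $S$ is a domain. We prove the valuative formula by identifying the pairs $(s,r)$ that occur in the definition of $\rhat(\Fa,\Fbbar)$. We use the following facts about nonzero ideals $I$ and $J$; see \cite[Theorem 6.8.3, Definition 10.1.1 and Theorem 10.2.2]{SH}. The second is the defining property of Rees valuations.
\begin{enumerate}
\item[(V1)] $v(\overline I)=v(I)$ for every valuation $v$.
\item[(V2)] $\RV(I)$ is a finite set of valuations with $v(I)>0$, and for each $n\in\NN$ one has $J\subseteq\overline{I^n}$ if and only if $v(J)\ge nv(I)$ for all $v\in\RV(I)$.
\end{enumerate}
In particular, $\RV(I)$ is empty only for $I=S$.

\begin{theorem}[{\cite[Theorem 2.12]{HKNN}}]\label{thm.val}
Let $\Fa$ and $\Fb$ be graded families of nonzero ideals in $S$, with $\R^{[k]}(\Fb)$ standard graded. Then
$$\rhat(\Fa,\Fbbar)=\max_{v\in\RV(\fb_k)}\frac{\vhat(\Fb)}{\vhat(\Fa)}=\sup_{v(\fb_k)>0}\frac{\vhat(\Fb)}{\vhat(\Fa)}.$$
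If some $\R^{[\ell]}(\Fa)$ is also standard graded, then this value is a positive rational number or $\infty$, apart from the trivial case $\fb_k=S$, where it is $-\infty$.
\end{theorem}

\begin{proof}
Since $\fb_{kn}=\fb_k^n$, we have $\vhat(\Fb)=v(\fb_k)/k$. For $s,r\in\NN$, we claim that the following are equivalent:
\begin{enumerate}
\item[(a)] $\fa_{st}\not\subseteq\overline{\fb_{rt}}$ for all $t\gg1$;
\item[(b)] $s\,\vhat(\Fa)<r\,\vhat(\Fb)$ for some $v\in\RV(\fb_k)$;
\item[(c)] $s\,\vhat(\Fa)<r\,\vhat(\Fb)$ for some valuation $v$.
\end{enumerate}
Given (a), take $t=kn$ with $n$ large. Then $\fa_{st}\not\subseteq\overline{\fb_k^{rn}}$, so \eqref{eq.fekete} and (V2) give $v\in\RV(\fb_k)$ with
$$st\,\vhat(\Fa)\le v(\fa_{st})<rn\,v(\fb_k)=rt\,\vhat(\Fb).$$
This proves (b), which contains (c). Given (c), the limit in \eqref{eq.fekete} and (V1) show that $v(\fa_{st})<v(\fb_{rt})=v(\overline{\fb_{rt}})$ for all $t\gg1$, and (a) follows.

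The inequality in (b) and (c) says that $v(\fb_k)>0$ and $s/r<\vhat(\Fb)/\vhat(\Fa)$. Hence the suprema of $s/r$ subject to (a), (b) and (c) are the three numbers in the statement. For the last assertion, note that $\vhat(\Fa)=v(\fa_\ell)/\ell$.
\end{proof}

\begin{remark}
The implication from (c) to (a) does not use the Veronese hypothesis. It therefore proves $\rhat(\Fa,\Fbbar)\ge\vhat(\Fb)/\vhat(\Fa)$ for all graded families of nonzero ideals with $\vhat(\Fb)>0$, which is \cite[Theorem 2.6]{HKNN}. When $\Fb$ consists of the powers of an ideal, the implication from (a) to (b) is essentially the computation in \cite[Example 2.7]{HKNN}.
\end{remark}

\section{Asymptotic resurgence and integral closures} \label{sec.closure}

In this section and the next, $S$ need not be a domain. A module-finite extension of Rees algebras shifts the indices of a filtration by a bounded amount, and the idea that $\rhat$ ignores such a shift goes back to \cite[Proposition 4.2]{DFMS}. The following lemma proves this directly. It takes the place of \cite[Lemma 4.1]{DFMS} and \cite[Lemma 3.1]{HKNN}, and of the construction of the sequences to which they are applied.

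\begin{lemma}\label{lem.tilt}
Let $\Fa$, $\Fb$ and $\Fc$ be graded families. If some $e\ge0$ satisfies $\fc_m\subseteq\fb_n$ whenever $m\ge n+e$, then $\rhat(\Fa,\Fb)\le\rhat(\Fa,\Fc)$.
\end{lemma}

\begin{proof}
Suppose that $\fa_{st}\not\subseteq\fb_{rt}$ for all $t\gg1$, and fix $p\in\NN$. For $t\ge e$ we have $\fc_{(pr+1)t}\subseteq\fb_{prt}$, so $\fa_{pst}\not\subseteq\fc_{(pr+1)t}$ for all $t\gg1$. Thus $\rhat(\Fa,\Fc)\ge ps/(pr+1)$, which tends to $s/r$ as $p\to\infty$.
\end{proof}

\begin{theorem}[{Compare with \cite[Theorem 3.2 and Corollary 3.9]{HKNN}}]\label{thm.closure}
Let $\Fb$ be a filtration and let $\Fc$ be a graded family with $\fb_n\subseteq\fc_n$ for all $n$, for instance $\Fc=\Fbbar$. If $\R(\Fc)$ is module-finite over $\R(\Fb)$, then every graded family $\Fa$ satisfies
$$\rhat(\Fa,\Fb)=\rhat(\Fa,\Fc).$$
\end{theorem}

\begin{proof}
Choose $e$ so that the module $\R(\Fc)$ is generated in degrees at most $e$. As $\Fb$ is descending,
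\begin{equation}\label{eq.shift}
\fc_m=\sum_{j=0}^e\fb_{m-j}\fc_j\subseteq\fb_n \quad\text{whenever } m\ge n+e.
\end{equation}
Lemma \ref{lem.tilt} gives one inequality, and the containments $\fb_n\subseteq\fc_n$ give the other.
\end{proof}

The change of ratio in Lemma \ref{lem.tilt} is needed, because an individual pair $(s,r)$ can be lost in passing to integral closures.

\begin{example}
Let $S=\Bbbk[x,y]$ for a field $\Bbbk$, let $\fb_n=(x^2,y^2)^n$, and let $\fa_n=\overline{\fb_n}=(x,y)^{2n}$. Since $x^{2t-1}y\in\fa_t\setminus\fb_t$ for every $t$, the pair $(1,1)$ contributes to $\rhat(\Fa,\Fb)$. It does not contribute to $\rhat(\Fa,\Fbbar)$, but all the pairs $(p,p+1)$ do.
\end{example}

\section{Families equivalent to the powers of an ideal} \label{sec.equiv}

We now bring in the resurgence $\rho(\Fa,\Fbbar)$. The task is to turn one non-containment into infinitely many with the same ratio. In \cite[Lemma 4.12]{DFMS} and \cite[Lemma 4.1]{HKNN}, the comparison with $\rhat$ goes through valuations and skew Waldschmidt constants. It is enough to take powers of one element. For symbolic powers, this argument appears in contrapositive form in \cite{GHM}.

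\begin{lemma}[{Compare with the proof of \cite[Proposition 2.11]{GHM}}]\label{lem.power}
Let $\Fa$ and $\Fb$ be graded families and let $\fb\subseteq\fb_1$ be an ideal. Then $\rho(\Fa,\Fbbar)\le\rhat(\Fa,\fb^\bullet)$.
\end{lemma}

\begin{proof}
Let $x\in\fa_s\setminus\overline{\fb_r}$ and $t\in\NN$. Then $x^t\notin(\fb_r)^t$, since otherwise $X^t-x^t=0$ would be an equation of integral dependence for $x$ over $\fb_r$. As $\fb^r\subseteq\fb_r$, we get $x^t\in\fa_{st}\setminus\fb^{rt}$ for every $t$.
\end{proof}

\begin{theorem}[{Compare with \cite[Theorem 4.8]{HKNN}}]\label{thm.equiv}
If $\Fb$ is $\fb$-equivalent and $\R(\overline{\fb^\bullet})$ is module-finite over $\R(\fb^\bullet)$, then every graded family $\Fa$ satisfies
$$\rhat(\Fa,\Fb)=\rhat(\Fa,\Fbbar)=\rho(\Fa,\Fbbar)=\rhat(\Fa,\fb^\bullet).$$
\end{theorem}

\begin{proof}
Take $k$ from the definition of $\fb$-equivalence, and take $e$ from \eqref{eq.shift} for the families $\fb^\bullet$ and $\overline{\fb^\bullet}$. Then
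\begin{equation}\label{eq.shift2}
\overline{\fb_m}\subseteq\overline{\fb^{m-k}}\subseteq\fb^n\quad\text{whenever } m\ge n+e+k.
\end{equation}
Lemmas \ref{lem.power} and \ref{lem.tilt} give the second and third inequalities in
$$\rhat(\Fa,\Fbbar)\le\rho(\Fa,\Fbbar)\le\rhat(\Fa,\fb^\bullet)\le\rhat(\Fa,\Fbbar),$$
so equality holds throughout. Finally, $\rhat(\Fa,\Fb)$ lies between the last two terms because $\fb^n\subseteq\fb_n\subseteq\overline{\fb_n}$.
\end{proof}

\begin{remark}\label{rmk.rings}
In \cite[Theorem 4.8]{HKNN}, the ring $S$ is a domain that is complete local, or finitely generated over a field or $\ZZ$, or finitely generated over a Noetherian integrally closed domain $R$ all of whose finitely generated algebras have module-finite integral closure. For each ideal $\fb$ of such a ring, $\R(\overline{\fb^\bullet})$ is module-finite over $\R(\fb^\bullet)$ by \cite[Proposition 5.3.4]{SH}, a classical fact on which the proof in \cite{HKNN} also relies. Thus Theorem \ref{thm.equiv} contains that theorem in full. By a theorem of Rees \cite[Section 9.2]{SH}, the same finiteness holds for all ideals of an analytically unramified local ring, which need not be a domain.

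Some finiteness hypothesis is necessary, by \cite[Example 4.9]{HKNN}. In the special case $\Fb=\fb^\bullet$, the assumption that $\Fa$ be a filtration was already removed in \cite[Corollary 5.20]{HKNN}, by way of the numbers $\rho^n$ considered below.
\end{remark}

\section{Limits and rationality of resurgence numbers} \label{sec.limits}

The proofs of the three theorems are now complete, and this section draws their consequences. Following \cite{HKNN}, put
$$\beta_n(\Fa,\Fb)=\inf\{d\mid\fa_n\not\subseteq\fb_d\}\quad\text{and}\quad\beta_n^v(\Fa,\Fb)=\inf\{d\mid v(\fa_n)<v(\fb_d)\}.$$
The original proof of the next result uses the duality between subadditive and superadditive sequences from \cite{DNS} and a reduction to the Veronese subalgebra. A two-sided estimate suffices.

\begin{theorem}[{\cite[Theorem 5.12]{HKNN}}]\label{thm.beta}
In a domain $S$, let $\Fa$ be a graded family and $\Fb$ a filtration, both of nonzero ideals. Suppose that $\R^{[k]}(\Fb)$ is standard graded, that $\fb_k\ne S$, and that $\R(\overline{\fb_k^\bullet})$ is module-finite over $\R(\fb_k^\bullet)$. If $w\in\RV(\fb_k)$ attains the maximum in Theorem \ref{thm.val}, then
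$$\frac1{\rhat(\Fa,\Fbbar)}=\lim_{n\to\infty}\frac{\beta_n(\Fa,\Fb)}n=\lim_{n\to\infty}\frac{\beta_n(\Fa,\Fbbar)}n=\lim_{n\to\infty}\frac{\beta_n^w(\Fa,\Fb)}n.$$
\end{theorem}

\begin{proof}
Set $\gamma=\what(\Fa)/\what(\Fb)=1/\rhat(\Fa,\Fbbar)$, and take $e$ from \eqref{eq.shift} for $\fb_k^\bullet$ and $\overline{\fb_k^\bullet}$. Fix $n$ and let $q=\lfloor\gamma n/k\rfloor$. By the choice of $w$, every $v\in\RV(\fb_k)$ satisfies
$$v(\fa_n)\ge n\,\vhat(\Fa)\ge n\gamma\,\vhat(\Fb)\ge q\,v(\fb_k).$$
If $q>e$, then (V2) gives $\fa_n\subseteq\overline{\fb_k^q}\subseteq\fb_k^{q-e}=\fb_{k(q-e)}$. Since $\Fb$ is descending, $\beta_n(\Fa,\Fb)>k(q-e)$, and this also holds trivially if $q\le e$. On the other hand, $w(\fb_d)\ge d\,\what(\Fb)>w(\fa_n)$ for every integer $d>w(\fa_n)/\what(\Fb)$. Together with (V1), these bounds give
$$\gamma n-k(e+1)<\beta_n(\Fa,\Fb)\le\beta_n(\Fa,\Fbbar)\le\beta_n^w(\Fa,\Fb)\le\frac{w(\fa_n)}{\what(\Fb)}+1.$$
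After division by $n$, both ends tend to $\gamma$.
\end{proof}

Next, let $\rho^n(\Fa,\Fb)$ be the supremum of $s/\beta_s(\Fa,\Fb)$ over those $s\ge n$ for which the denominator is finite. Equivalently,
$$\rho^n(\Fa,\Fb)=\sup\left\{\frac sr~\Big|~ s\ge n,\ \fa_s\not\subseteq\fb_r\right\}.$$
With Theorem \ref{thm.equiv} in hand, the counting argument of DiPasquale and Drabkin \cite{DD}, in the form used by Harbourne, Kettinger and Zimmitti \cite[Section 2]{HKZ}, applies to graded families.

\begin{theorem}[{Compare with \cite[Theorem 5.18 and Corollary 6.13]{HKNN}}]\label{thm.lim}
Under the hypotheses of Theorem \ref{thm.equiv}, let $L$ be the common value found there. Then
$$\lim_{n\to\infty}\rho^n(\Fa,\Fbbar)=\lim_{n\to\infty}\rho^n(\Fa,\Fb)=L.$$
If $\rho(\Fa,\Fb)\ne L$, then $\rho(\Fa,\Fb)$ is rational.
\end{theorem}

\begin{proof}
The definitions give
$$L=\rhat(\Fa,\Fbbar)\le\rho^n(\Fa,\Fbbar)\le\rho^n(\Fa,\Fb)\le\rho(\Fa,\Fb),$$
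which settles the case $L=\infty$. Let $c=e+k$ be the shift in \eqref{eq.shift2}. If $\fa_s\not\subseteq\fb_r$, then $\fa_s\not\subseteq\overline{\fb_{r+c}}$, so $s/(r+c)\le\rho(\Fa,\Fbbar)=L$. For $L=-\infty$ no such pair exists, and all the numbers above are $-\infty$.

Suppose that $L$ is finite and let $h>L$. Only finitely many pairs satisfy $hr\le s\le L(r+c)$, so there are only finitely many non-containments $\fa_s\not\subseteq\fb_r$ with $s/r\ge h$. Hence $\rho^n(\Fa,\Fb)\le h$ for $n\gg1$, which proves the limit formulas. If $\rho(\Fa,\Fb)>L$, then choosing $h$ strictly between them shows that the supremum defining $\rho(\Fa,\Fb)$ is attained.
\end{proof}

\begin{corollary}[{Compare with \cite[Corollaries 3.11 and 6.11]{HKNN}}]
Let $\Fa$ and $\Fb$ be graded families of nonzero ideals in a domain $S$, with $\R^{[\ell]}(\Fa)$ and $\R^{[k]}(\Fb)$ standard graded and $\fb_k\ne S$.
\begin{enumerate}
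\item If $\Fb$ is a filtration and $\R(\Fbbar)$ is module-finite over $\R(\Fb)$, then $\rhat(\Fa,\Fb)$ is rational or $\infty$.
\item If the hypotheses of Theorem \ref{thm.equiv} hold, then $\rho(\Fa,\Fb)$ is rational or $\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm.val}, $\rhat(\Fa,\Fbbar)$ is rational or $\infty$. Apply Theorem \ref{thm.closure} for (1) and Theorem \ref{thm.lim} for (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} S. Bisui, T. H. H\`a and D. Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, preprint (2026), arXiv:2612.03012.

\bibitem{BH} C. Bocci and B. Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. \textbf{19} (2010), 399--417.

\bibitem{DD} M. DiPasquale and B. Drabkin, \emph{On resurgence via asymptotic resurgence}, J. Algebra \textbf{587} (2021), 64--84.

\bibitem{DFMS} M. DiPasquale, C. A. Francisco, J. Mermin and J. Schweig, \emph{Asymptotic resurgence via integral closures}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6655--6676.

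\bibitem{DNS} M. DiPasquale, T. T. Nguyen and A. Seceleanu, \emph{Duality for asymptotic invariants of graded families}, arXiv:2208.11110.

\bibitem{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem{GHM} E. Grifo, C. Huneke and V. Mukundan, \emph{Expected resurgences and symbolic powers of ideals}, J. Lond. Math. Soc. (2) \textbf{102} (2020), 453--469; arXiv:1903.12122.

\bibitem{GHV} E. Guardo, B. Harbourne and A. Van Tuyl, \emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. \textbf{246} (2013), 114--127.

\bibitem{HJKN} T. H. H\`a, A. V. Jayanthan, A. Kumar and T. T. Nguyen, \emph{Resurgence numbers and convex regions associated to pairs of graded families of ideals}, Algebr. Comb. \textbf{9} (2026), 649--663.

\bibitem{HKNN} T. H. H\`a, A. Kumar, H. D. Nguyen and T. T. Nguyen, \emph{Resurgence number of graded families of ideals}, arXiv:2308.16410.

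\bibitem{HKZ} B. Harbourne, J. Kettinger and F. Zimmitti, \emph{Extreme values of the resurgence for homogeneous ideals in polynomial rings}, arXiv:2005.05282.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem{SH} I. Swanson and C. Huneke, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
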